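\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Points of maximal arithmetic degree]
{An elementary construction of points of maximal arithmetic degree
over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Matsuzawa, Sano and Shibata:
over $\overline{k(t)}$ with $k$ uncountable, a dominant rational self-map
of a smooth projective variety admits a dense set of points
with disjoint orbits and maximal arithmetic degree.
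We write the points down explicitly, and compare heights with degrees
by reading both from one irreducible polynomial.
We use no models over curves, no resolution of singularities
and no relative dynamical degrees, and the characteristic is arbitrary.
We also reprove the upper bound for arithmetic degrees, and show that
on a unirational variety the points can be taken over one function field.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec_intro}

Let $k$ be an algebraically closed field and $f: X \dashrightarrow X$
a dominant rational self-map of an $n$-dimensional smooth projective variety
over $\overline{k(t)}$.
An ample divisor $H$ gives two ways to measure the complexity of the iterates of $f$.
One is the dynamical degree
$$\delta_f=\lim_{m\to\infty}((f^m)^*H\cdot H^{n-1})^{1/m},$$
and the other is the arithmetic degree
$$\alpha_f(P)=\lim_{m\to\infty}\max\{h_H(f^m(P)),1\}^{1/m}$$
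of a point $P$ (cf.~\cite{KaSi} or Definition \ref{def_degrees}).
The second never exceeds the first (cf.~\cite{KaSi}, \cite{Mat1}),
and one would like to find many points where they agree.

For $k$ uncountable of characteristic zero, Matsuzawa, Sano and Shibata
found a Zariski dense set of such points whose orbits are pairwise disjoint
\cite[Theorem 7.2]{MSS}.
They build the points one after another, as complete intersection curves
on resolved models over a tower of base curves.
This bounds the arithmetic degree from below.
Their bound from above uses the negativity lemma, the pseudo-effective cone
and the product formula for relative dynamical degrees.
Xie's proof of the upper bound in arbitrary characteristic
\cite[Section 2.2]{Xie} rests on that formula as well.

We know of no other proof of \cite[Theorem 7.2]{MSS}, but there are related results.
Over $\overline{\mathbb Q}$, Sano and Shibata \cite{SaSh} treated surjective
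endomorphisms, and Matsuzawa and Xie \cite{MaXi} found densely many points with
$\alpha_f(P)\geq\delta_f-\varepsilon$ for rational maps.
For surjective endomorphisms and Moriwaki heights, Luo and Song \cite{LuSo}
and Zhou \cite{Zho} obtained $\alpha_f(P)=\delta_f$ at points which are
generic over a field of definition.
For the height considered here, being generic is not enough
(Example \ref{ex_constant}).

In this article, we prove \cite[Theorem 7.2]{MSS} by a direct computation
(Theorem \ref{thm_main}).
Take a finite morphism $\pi=(1:x_1:\cdots:x_n): X\to\mathbb P^n$.
We show that $\alpha_f(P)=\delta_f$ whenever
$$\pi(P)=(1:a_1+b_1t:\cdots:a_n+b_nt)$$
and the constants $a_i,b_i\in k$ are algebraically independent over a field
of definition of $X$, $f$ and $\pi$ (Theorem \ref{thm_suff}).
The reason is that a rational function $\varphi$ defined over that field satisfies
an irreducible equation $R(t,x,\varphi)=0$.
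The normalized degree of $\varphi$ and the height of $\varphi(P)$ are
$$\frac{\deg_x R(t,x,y)}{\deg_y R(t,x,y)}
\quad\text{and}\quad
\frac{\deg_t R(t,a+bt,y)}{\deg_y R(t,x,y)},$$
so the height is at least the degree.
The same equation gives the upper bound (Lemma \ref{lem_upper}).
If we use new constants for each point, then density and disjointness
follow by counting transcendence degrees.
Apart from the well-definedness of the two degrees, our tools are
Noether normalization, Gauss's lemma and the projection formula.

The method also gives two complements, which are not needed for Theorem \ref{thm_main}.
We recover the upper bound at every point (Theorem \ref{thm_ineq}),
and we extend \cite[Theorem 7.5]{MSS}, on points over a fixed function field,
from rational to unirational varieties (Theorem \ref{thm_unirat}).

Several of the ideas come from earlier work.
Geometrically our point is a very general curve, as in \cite{MSS}.
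Computing degrees of iterates by substituting a generic line is standard
in the study of algebraic entropy (cf.~\cite{BeVi}, \cite{Hal}).
Generic points are used in \cite{LuSo} and \cite{Zho}.
Iterating a height inequality for a fixed power of $f$ is a familiar device
(cf.~\cite{KaSi}, and \cite{Mat2} for generic orbits).
The lemmas of Section \ref{sec_height} are classical, and we include their proofs.

\begin{notation}
\begin{itemize}
\item[]
\item $k$ is an algebraically closed field of any characteristic,
and $K=\overline{k(t)}$.
\item For a tuple of variables $x=(x_1,\ldots,x_n)$,
we write $\deg_x$ for the total degree in $x$.
\item $(\varphi)_\infty$ is the divisor of poles of a rational function $\varphi$
on a normal variety. It is zero if $\varphi$ is constant.
\item The hyperplane at infinity of $\mathbb P^n$ is the complement of
the set of points $(1:w_1:\cdots:w_n)$.
\end{itemize}
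\end{notation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Height functions and equations}\label{sec_height}

In this section, we recall how an equation controls the height
and the degree of its roots.

\begin{defn}\label{def_height}
Let $w=(w_1,\ldots,w_n)\in K^n$.
Take a smooth projective curve $C$ over $k$ with $k(t,w)\subset k(C)\subset K$,
and put $|\cdot|_p=\exp(-\ord_p(\cdot))$ for $p\in C(k)$.
The \textit{height} of $w$ is
$$h(w)=\frac{1}{[k(C):k(t)]}\sum_{p\in C(k)}\log\max\{1,|w_1|_p,\ldots,|w_n|_p\}.$$
\end{defn}

This is the value at $(1:w_1:\cdots:w_n)$ of the usual height on $\mathbb P^n(K)$,
which we also denote by $h$.
It does not depend on $C$. Clearly $h(t)=1$ and
\begin{equation}\label{eq_coordinates}
h(w)\leq\sum_{i=1}^n h(w_i)\leq n\,h(w).
\end{equation}

\begin{lem}\label{lem_root}
Let $n\geq0$, $G\in k[t,x_1,\ldots,x_n,y]$ and $w\in K^n$.
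If $G(t,w,y)\in K[y]$ is non-zero and $z\in K$ is one of its roots, then
$$h(z)\leq(\deg_xG)\,h(w)+\deg_tG.$$
\end{lem}

\begin{proof}
Write $G(t,w,y)=c_qy^q+\cdots+c_0$ with $c_q\neq0$,
and take $C$ with $k(t,w,z)\subset k(C)$.
For every $p\in C(k)$, the ultrametric inequality gives
$$|c_q|_p\max\{1,|z|_p\}\leq\max_j|c_j|_p
\leq\max_i\{1,|w_i|_p\}^{\deg_xG}\max\{1,|t|_p\}^{\deg_tG}.$$
Take logarithms and sum over $p$, using $\sum_p\log|c_q|_p=0$.
\end{proof}

\begin{defn}\label{def_d}
Let $V$ be a smooth projective variety of dimension $n\geq1$
over an algebraically closed field $\Omega$, and let
$$\pi=(1:x_1:\cdots:x_n): V\to\mathbb P^n,\qquad x_i\in\Omega(V),$$
be a finite surjective morphism.
Let $H$ be the pull-back of the hyperplane at infinity.
The \textit{normalized degree} of $\varphi\in\Omega(V)$ is
$$d(\varphi)=\frac{((\varphi)_\infty\cdot H^{n-1})}{\deg\pi}.$$
\end{defn}

\begin{lem}\label{lem_degree}
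In the setting of Definition \ref{def_d}, let $F$ be a subfield of $\Omega$
and $G\in F[x,y]$ an irreducible polynomial with $G(x,\varphi)=0$. Then
$$d(\varphi)=\frac{\deg_xG}{\deg_yG}.$$
\end{lem}

\begin{proof}
We have $\deg_yG>0$ because $x_1,\ldots,x_n$ are algebraically independent.
Up to scalars, the irreducible factors of $G$ over $\Omega$ are defined over
$\overline F$ and are conjugate under $\Aut(\overline F/F)$.
So each has the same ratio $\deg_x/\deg_y$ as $G$, and we may assume $F=\Omega$.

Let $A$ and $B$ be the pull-backs to $\mathbb P^n\times\mathbb P^1$
of the hyperplane classes of the two factors.
The closure $Z$ of $\{G=0\}$ is a prime divisor of class $(\deg_xG)A+(\deg_yG)B$.
The closure $\Gamma\subset V\times\mathbb P^1$ of the graph of $\varphi$
is mapped onto $Z$ by the finite morphism $\pi\times\id$, say with degree $\mu$.
As $\Gamma\to V$ is an isomorphism over the complement of a set of codimension
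at least two, the pull-back of $B$ to $\Gamma$ pushes forward to
the class of $(\varphi)_\infty$.
The projection formula now gives
\begin{align*}
((\varphi)_\infty\cdot H^{n-1})&=\mu\,(Z\cdot A^{n-1}\cdot B)=\mu\deg_xG,\\
\deg\pi&=\mu\,(Z\cdot A^n)=\mu\deg_yG.\qedhere
\end{align*}
\end{proof}

\begin{cor}\label{cor_height}
Let $F$ be a subfield of $k$ and $G\in F[t,y]$ an irreducible polynomial.
If $z\in K$ and $G(t,z)=0$, then $h(z)=\deg_tG/\deg_yG$.
\end{cor}

\begin{proof}
Take $C$ with $k(t,z)\subset k(C)$.
For $\pi=(1:t): C\to\mathbb P^1$ we have $d(z)=h(z)$,
so Lemma \ref{lem_degree} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Dynamical systems and their generic points}\label{sec_generic}

From now on, $X$ is a smooth projective variety of dimension $n\geq1$ over $K$,
and $f: X\dashrightarrow X$ is a dominant rational map.

\begin{defn}\label{def_degrees}
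Let $X_f$ consist of the points $P\in X(K)$ whose forward orbit
$O_f(P)=\{P,f(P),f^2(P),\ldots\}$ never meets the indeterminacy locus of $f$.
Let $H$ be an ample divisor with a height function $h_H$.
The \textit{dynamical degree} of $f$ is
$$\delta_f=\lim_{m\to\infty}((f^m)^*H\cdot H^{n-1})^{1/m}.$$
For $P\in X_f$, the upper and lower limits of $\max\{h_H(f^m(P)),1\}^{1/m}$
are denoted by $\overline\alpha_f(P)$ and $\underline\alpha_f(P)$.
When they agree, their common value is the \textit{arithmetic degree} $\alpha_f(P)$.
\end{defn}

We take for granted that these notions are well-defined.
Namely, the limit $\delta_f$ exists, lies in $[1,\infty)$ and does not depend on $H$
(see \cite{Dan} or \cite{Tru} for arbitrary characteristic).
The numbers $\overline\alpha_f(P)$ and $\underline\alpha_f(P)$ do not depend on
$H$ or $h_H$, since any two of the functions $\max\{h_H,1\}$ have bounded ratio.

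By Noether normalization, we can fix a finite surjective morphism
$\pi=(1:x_1:\cdots:x_n): X\to\mathbb P^n$.
We take $H$ and $d(\cdot)$ as in Definition \ref{def_d}.
Then $H$ is ample, and we use the height $h_H=h\circ\pi$. Put
$$d_m=\sum_{i=1}^n d(x_i\circ f^m).$$
The multiplicity of $(f^m)^*H$ along a prime divisor $D$ is
$\max_i\{0,-\ord_D(x_i\circ f^m)\}$. Hence
$(f^m)^*H\leq\sum_i(x_i\circ f^m)_\infty\leq n\,(f^m)^*H$, and so
\begin{equation}\label{eq_delta}
\lim_{m\to\infty}d_m^{1/m}=\delta_f.
\end{equation}

Only finitely many elements of $K$ are needed to define $X$, $f$ and $\pi$.
So we can fix a finitely generated field $k_0\subset k$ and a finite extension
$L\subset K$ of $k_0(t)$ over which all three are defined.
We write $X_L$ for the resulting variety over $L$ and $L(X)$ for its function field.
Elements of $k$ which are algebraically independent over $k_0$ remain so over
$k_0(t)$, and therefore over $L$.

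\begin{defn}\label{def_generic}
For $Q\in X(K)$, let $L(Q)\subset K$ be its field of definition over $L$.
We call $Q$ \textit{generic} if $\trdeg_LL(Q)=n$, that is,
if $Q$ lies over the generic point of $X_L$.
\end{defn}

Thus generic points correspond to $L$-embeddings $L(X)\to K$,
via $\varphi\mapsto\varphi(Q)$.
Since $f$ is dominant and defined over $L$, it is defined at every generic point $Q$,
the point $f(Q)$ is generic, and $L(f(Q))\subset L(Q)$.
In particular $Q\in X_f$.

\begin{defn}\label{def_equation}
The \textit{equation} of $\varphi\in L(X)$ is the irreducible polynomial
$R\in k_0[t,x,y]$, unique up to a scalar, such that $R(t,x,\varphi)=0$.
\end{defn}

It is obtained by clearing denominators in the minimal polynomial of $\varphi$
over $k_0(t,x)$.
It stays irreducible in $k_0(t)[x,y]$ by Gauss's lemma.
So, with $E=[L(X):k_0(t,x)]$, Lemma \ref{lem_degree} gives
\begin{equation}\label{eq_equation}
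d(\varphi)=\frac{\deg_xR}{\deg_yR},\qquad 1\leq\deg_yR\leq E.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The fundamental inequality}\label{sec_ineq}

In this section, we derive the following known bound from the equations of functions.

\begin{thm}[cf.~{\cite[Theorem 4.3]{MSS}}, {\cite[Section 2.2]{Xie}}]\label{thm_ineq}
Every $P\in X_f$ satisfies $\overline\alpha_f(P)\leq\delta_f$.
\end{thm}

We begin with generic points. This is the only case used in later sections.

\begin{lem}\label{lem_upper}
Every generic point $P$ satisfies $\overline\alpha_f(P)\leq\delta_f$.
\end{lem}

\begin{proof}
Let $R$ be the equation of $\varphi\in L(X)$.
If $Q$ is generic, then $R(t,x(Q),y)$ is non-zero and has the root $\varphi(Q)$.
By Lemma \ref{lem_root} and \eqref{eq_equation},
$$h(\varphi(Q))\leq E\,d(\varphi)\,h_H(Q)+\deg_tR.$$
Fix $r\geq1$ and sum this over $\varphi=x_1\circ f^r,\ldots,x_n\circ f^r$.
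By \eqref{eq_coordinates}, we get $h_H(f^r(Q))\leq Ed_r\,h_H(Q)+c_r$
with $c_r\geq0$ independent of $Q$. Hence
$$h_H(f^r(Q))+c_r\leq(Ed_r+2)(h_H(Q)+c_r).$$
All points of $O_f(P)$ are generic, so for $j\geq0$ and $0\leq s<r$ we have
$$h_H(f^{jr+s}(P))\leq(Ed_r+2)^j(h_H(f^s(P))+c_r).$$
Therefore $\overline\alpha_f(P)\leq(Ed_r+2)^{1/r}$.
Let $r\to\infty$ and use \eqref{eq_delta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ineq}]
Enlarging $k$ changes neither heights nor intersection numbers,
so we may assume that $k$ is uncountable.
We can then choose the coordinates on $\mathbb P^n$ so that $H$ misses
the countable set $O_f(P)$, and choose $k_0$ and $L$ so that $P$ is $L$-rational.
All the functions $x_i\circ f^m$ now lie in the local ring
$\mathcal O=\mathcal O_{X_L,P}$.

Let $u=(u_1,\ldots,u_n)$ be a regular system of parameters of $\mathcal O$.
Then $\mathcal O\subset L[[u]]$, and $E'=[L(X):k_0(t,u)]$ is finite.
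Take $a\in k^n$ with entries algebraically independent over $k_0$.
The $L$-embedding $L(u)\to K$ given by $u\mapsto a$ extends to $L(X)$,
so there is a generic point $Q$ with $u(Q)=a$.

For $\varphi\in\mathcal O$, take an irreducible $G\in k_0[t,u,y]$
with $G(t,u,\varphi)=0$.
Then $1\leq\deg_yG\leq E'$, and $G(t,a,y)$ is irreducible in $k_0(a)[t,y]$.
Write $G=\sum_\nu G_\nu(t,y)u^\nu$, and pick a multi-index $\nu$ of least total degree
with $G_\nu\neq0$.
The coefficient of $u^\nu$ in the power series $G(t,u,\varphi)$ is
$G_\nu(t,\varphi(P))$, which must therefore vanish.
By Lemma \ref{lem_root} and Corollary \ref{cor_height},
$$h(\varphi(P))\leq\deg_tG_\nu\leq\deg_tG\leq E'\,h(\varphi(Q)).$$
Taking $\varphi=x_i\circ f^m$ and using \eqref{eq_coordinates}, we obtain
$h_H(f^m(P))\leq nE'\,h_H(f^m(Q))$ for all $m$.
So $\overline\alpha_f(P)\leq\overline\alpha_f(Q)\leq\delta_f$ by Lemma \ref{lem_upper}.
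\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A sufficient condition for equality}\label{sec_suff}

The inequality of Lemma \ref{lem_upper} can be strict.

\begin{ex}\label{ex_constant}
Let $X=\mathbb P^1$ and $f(x)=x^2$.
A constant $a\in k$ which is transcendental over $k_0$ is a generic point.
Every point of its orbit has height zero, so $\alpha_f(a)=1<2=\delta_f$.
\end{ex}

It is enough to replace the constant by a linear polynomial in $t$.

\begin{thm}\label{thm_suff}
Let $a_1,\ldots,a_n,b_1,\ldots,b_n\in k$ be algebraically independent over $k_0$,
and let $P\in X(K)$ be any point with
$$\pi(P)=(1:a_1+b_1t:\cdots:a_n+b_nt).$$
Then $P\in X_f$, and the limit $\alpha_f(P)$ exists and equals $\delta_f$.
\end{thm}

The elements $a_i+b_it$ are algebraically independent over $L$, so $P$ is generic.
The main step is the next lemma, in which $f$ plays no role.

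\begin{lem}\label{lem_lower}
For $P$ as in Theorem \ref{thm_suff} and every $\varphi\in L(X)$, we have
$$h(\varphi(P))\geq d(\varphi).$$
\end{lem}

\begin{proof}
Let $R$ be the equation of $\varphi$ and put $G(t,y)=R(t,a+bt,y)$,
so that $G(t,\varphi(P))=0$.
The substitution $a\mapsto a+bt$ is an automorphism of the polynomial ring
$k_0[a,b,t,y]$, and it carries $R(t,a,y)$ to $G$.
So $G$ is irreducible in this ring and $\deg_yG=\deg_yR>0$.
By Gauss's lemma, $G$ is irreducible in $k_0(a,b)[t,y]$.

Let $N$ be the total degree of $R$ in $(t,x)$, and let $R_N$ be the part of $R$
which is homogeneous of degree $N$ in $(t,x)$.
The coefficient of $t^N$ in $G$ is $R_N(1,b,y)\neq0$.
So $\deg_tG=N\geq\deg_xR$.
By Corollary \ref{cor_height} and \eqref{eq_equation},
\[
h(\varphi(P))=\frac{\deg_tG}{\deg_yG}\geq\frac{\deg_xR}{\deg_yR}=d(\varphi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_suff}]
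Since $P$ is generic, we have $P\in X_f$, and $\overline\alpha_f(P)\leq\delta_f$
by Lemma \ref{lem_upper}.
By \eqref{eq_coordinates} and Lemma \ref{lem_lower},
$$n\,h_H(f^m(P))\geq\sum_{i=1}^n h((x_i\circ f^m)(P))\geq d_m.$$
Hence $\underline\alpha_f(P)\geq\delta_f$ by \eqref{eq_delta}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Construction of disjoint orbits}\label{sec_orbit}

We now prove the main theorem.
Its hypothesis holds for every uncountable $k$,
so it contains \cite[Theorem 7.2]{MSS}.

\begin{thm}\label{thm_main}
Let $k$ be an algebraically closed field of infinite transcendence degree
over its prime field.
Let $f$ be a dominant rational self-map of a smooth projective variety $X$
of positive dimension over $\overline{k(t)}$.
Then $X_f$ contains a set $S$ with the following properties.
\begin{itemize}
\item At each $P\in S$, the limit $\alpha_f(P)$ exists and equals $\delta_f$.
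\item Distinct points of $S$ have disjoint forward orbits.
\item The Zariski closure of $S$ is $X$.
\end{itemize}
\end{thm}

We call points $P_1,P_2,\ldots\in X(K)$ \textit{independent} if, for every $N$,
any $N$ of the fields $L(P_j)$ generate a field of transcendence degree $Nn$ over $L$.
In particular each $P_j$ is then generic.

\begin{lem}\label{lem_independent}
Independent points $P_1,P_2,\ldots$ have pairwise disjoint orbits
and form a Zariski dense subset of $X$.
\end{lem}

\begin{proof}
Suppose that $Q\in O_f(P_i)\cap O_f(P_j)$ with $i\neq j$.
Since $Q$ is generic, both $L(P_i)$ and $L(P_j)$ are algebraic over $L(Q)$.
So they generate a field of transcendence degree $n<2n$, a contradiction.

A proper closed subset $Z\subset X$ is defined over an extension of $L$
of some finite transcendence degree $s$.
If $Z$ contains $N$ of the points, then $Nn\leq s+N(n-1)$ because $\dim Z\leq n-1$.
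So $Z$ contains at most $s$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Choose elements $a_{ij},b_{ij}\in k$ $(1\leq i\leq n,\ j\geq1)$
which are all together algebraically independent over $k_0$, and put
\begin{equation}\label{eq_points}
W_j=(1:a_{1j}+b_{1j}t:\cdots:a_{nj}+b_{nj}t)\in\mathbb P^n(K).
\end{equation}
Take any $P_j\in\pi^{-1}(W_j)$ and set $S=\{P_1,P_2,\ldots\}$.
Theorem \ref{thm_suff} gives $S\subset X_f$ and the first property.
The elements $a_{ij}+b_{ij}t$ are algebraically independent over $L$,
so the $P_j$ are independent, and Lemma \ref{lem_independent} gives the other two.
\end{proof}

If $X$ is unirational, we can use images of the points $W_j$ in place of preimages.
For rational $X$ and uncountable $k$ of characteristic zero,
the following is \cite[Theorem 7.5]{MSS}.

\begin{thm}\label{thm_unirat}
If $X$ is unirational, then the set $S$ in Theorem \ref{thm_main} can be chosen
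so that $X$ and all points of $S$ are defined over one finite extension of $k(t)$.
\end{thm}

\begin{proof}
Take a dominant rational map $\rho:\mathbb P^n\dashrightarrow X$,
and choose $k_0$ and $L$ so that $\rho$ is also defined over $L$.
With $W_j$ as in \eqref{eq_points}, put $P_j=\rho(W_j)$.
These points are defined over the compositum $kL$, which is finite over $k(t)$.
They are independent, since $L(W_j)$ is algebraic over $L(P_j)$.
By Lemmas \ref{lem_upper} and \ref{lem_independent},
it remains to show that $\underline\alpha_f(P_j)\geq\delta_f$.

Let $Y$ be the normalized graph of $\rho$, with projections
$p: Y\to\mathbb P^n$ and $q: Y\to X$.
For $\varphi\in L(X)$ we have
$$(\varphi)_\infty\leq q_*(\varphi\circ q)_\infty
\leq q_*p^*(\varphi\circ\rho)_\infty.$$
The first inequality holds because every prime divisor of $X$ is dominated by one of $Y$.
The second holds because $p^*$ preserves effective Cartier divisors.
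Intersecting with $H^{n-1}$, we get $d(\varphi)\leq c\,d(\varphi\circ\rho)$.
Here $c=(p^*\mathcal O(1)\cdot(q^*H)^{n-1})/\deg\pi$,
and $d(\varphi\circ\rho)$ is taken with respect to the identity map of $\mathbb P^n$.
Lemma \ref{lem_lower}, applied to $W_j\in\mathbb P^n(K)$, gives
$d(\varphi\circ\rho)\leq h(\varphi(P_j))$.
Summing over $\varphi=x_1\circ f^m,\ldots,x_n\circ f^m$, we obtain
$d_m\leq cn\,h_H(f^m(P_j))$, and \eqref{eq_delta} completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
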